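\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Jacobian condition for interpolating manifolds]
{The Jacobian condition for interpolating manifolds in weighted algebras of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

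\begin{document}

\begin{abstract}
Berenstein and Taylor proved that a submanifold $V\subset\C^n$ is interpolating for the H\"ormander algebra $A_p(\C^n)$ when it has equations in $A_p(\C^n)$ whose Jacobian minors are not too small. We settle the question of the converse in every positive dimension and for every weight. The Jacobian condition holds if and only if $V$ is interpolating and its Ricci curvature is dominated by the Levi form of a function of size $O(p)$. The curvature condition cannot be omitted: in every dimension $1\le d<n$ there is a manifold $V$ for which the restriction $A_p(\C^n)\to A_p(V)$ is an isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Given a weight $p$ on $\C^n$ (Definition \ref{weight}), the H\"ormander algebra $A_p(\C^n)$ consists of the entire functions bounded by $Ae^{Bp}$ for some $A,B>0$. The choice $p(z)=|z|$ gives the functions of exponential type, and $p(z)=|\Im z|+\log(1+|z|^2)$ gives the Fourier transforms of compactly supported distributions.

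A closed submanifold $V\subset \C^n$ is called interpolating if each holomorphic function on $V$ with the same kind of bound is the restriction of an element of $A_p(\C^n)$. The basic sufficient condition is due to Berenstein and Taylor \cite{BT}. If $V$ has codimension $k$, it asks for finitely many functions of $A_p(\C^n)$ which vanish on $V$ and whose Jacobian matrix has, at each point of $V$, a $k\times k$ minor of modulus at least $\varepsilon e^{-Cp}$. Related sufficient conditions were found by Demailly \cite{De1} and Berndtsson \cite{Be}, and for the Bargmann--Fock space by Ortega-Cerd\`a, Schuster and Varolin \cite{OSV}.

The question whether this Jacobian condition is also necessary goes back to \cite{BT}. Berenstein and Li \cite{BL1} proved that it is when $V$ is discrete; see also \cite{LV}. In positive dimension, Oh'uchi proved necessity for disjoint unions of affine subspaces \cite{Oh1} and then treated certain disjoint unions of algebraic sets \cite{Oh2}. To our knowledge the question has remained open for general manifolds.

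We will show that the answer is decided by curvature. An interpolating manifold satisfies the Jacobian condition exactly when the negative of its Ricci form is dominated by the Levi form of a function of size $O(p)$, and $n$ equations are then enough (Theorem \ref{main}). The Ricci form of a union of affine subspaces is zero, which explains why no such hypothesis appears in \cite{Oh1}. For hypersurfaces we deduce a criterion in terms of counting functions (Corollary \ref{geom}).

We will also show that, for every weight and every dimension $1\le d<n$, there is an interpolating manifold on which no nonzero function of $A_p(\C^n)$ vanishes (Theorem \ref{iso}). So the converse of the Berenstein--Taylor theorem fails in all positive dimensions, and equations with the growth of $A_p(\C^n)$ need not even exist.

The main difficulty in Theorem \ref{main} is to produce equations for $V$. When $V$ is discrete, one multiplies by $z_i-x_i$ a function equal to $1$ at $x\in V$ and to $0$ on the rest of $V$, as in \cite{BL1}. In positive dimension there is no such function. We start instead from an affine function vanishing on the tangent plane at $x$, divide it by $z-x$ \emph{on $V$} with Skoda's theorem, and extend the quotients. This is an analytic counterpart of Mumford's deduction of global generation from the vanishing of cohomology \cite[Lecture 14]{Mu}. A random choice then replaces the infinitely many equations so obtained by $n$ of them.

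For Theorem \ref{iso} we take the common zeros of random entire functions of much larger growth, and we solve the $\db$-equation with a concave weight. This mechanism, which needs at least two variables, is the one behind the Lefschetz theorem for ample divisors. L\'arusson \cite{La1,La2} used it to extend functions of slow growth on covering spaces of projective manifolds.

We end with some notation. The letters $A,B,C,\varepsilon$ stand for positive constants, not always the same ones, which never depend on the points under consideration. For nonnegative functions on a subset of $\C^n$,
\[
u\preceq v\quad\text{means}\quad u(z)\le Ae^{Bp(z)}v(z).
\]
We write $B(x,r)$ for Euclidean balls, $dd^c=i\partial\db$ and $\omega=dd^c|z|^2$. Forms and multivectors carry their Euclidean norms, and $d\lambda$ is the Euclidean volume on the manifold over which we integrate. A \emph{manifold} is a closed complex submanifold of $\C^n$ of pure positive dimension, not necessarily connected.

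\section{Definitions and main results}

\begin{definition}\label{weight}
A weight is a plurisubharmonic function $p:\C^n\to[0,\infty)$ such that
\begin{itemize}
\item[(a)] $\log(1+|z|^2)\le Ap(z)+B$;
\item[(b)] $p(w)\le Ap(z)+B$ whenever $|z-w|\le1$.
\end{itemize}
\end{definition}

For a manifold $V$ we put $A_p(V)=\{g\in\cO(V):|g|\preceq1\}$.

\begin{remark}
Convolution with a radial mollifier supported in the unit ball replaces $p$ by a weight lying between $p$ and $Ap+B$. This affects none of our statements. In the proofs we therefore assume that $p$ is smooth and that $|\nabla p|\le A(p+1)$.
\end{remark}

From now on $V$ denotes a manifold of dimension $d$ and codimension $k=n-d$, with $1\le d<n$. For $f=(f_1,\dots,f_m)$ we set
\[
J_k(f)=\Bigl(\sum_{i_1<\dots<i_k}|df_{i_1}\wedge\dots\wedge df_{i_k}|^2\Bigr)^{1/2}.
\]
This is the Euclidean norm of the vector of all $k\times k$ minors of the Jacobian matrix of $f$.

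\begin{definition}
The manifold $V$ is \emph{interpolating} if the restriction $A_p(\C^n)\to A_p(V)$ is onto. It satisfies the \emph{Jacobian condition} if there are $f_1,\dots,f_m\in A_p(\C^n)$ such that
\begin{equation}\tag{J}\label{J}
f_1=\dots=f_m=0\quad\text{and}\quad J_k(f)\ge\varepsilon e^{-Cp}\quad\text{on }V.
\end{equation}
\end{definition}

The line bundle $\Lambda^dTV=K_V^{-1}$ is a subbundle of $V\times\Lambda^d\C^n$. If $e$ is a local holomorphic frame for it, the form
\[
\Theta=dd^c\log|e|^2\ge0
\]
does not depend on $e$. It is the pull-back of the Fubini--Study form by the Gauss map, and $-\Theta$ is the Ricci form of $V$.

\begin{definition}
We say that $V$ satisfies the \emph{curvature condition} if there is a smooth real function $\rho$ on $V$ such that
\begin{equation}\tag{K}\label{K}
dd^c\rho\ge\Theta\quad\text{and}\quad|\rho|\le Ap+B\quad\text{on }V.
\end{equation}
\end{definition}

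\begin{examples}\mbox{}
\begin{itemize}
\item A disjoint union of affine subspaces satisfies \eqref{K} with $\rho=0$.
\item For $p(z)=|z|^2$, every manifold with bounded Ricci curvature satisfies \eqref{K}.
\item For $p(z)=|z|^\alpha$, $\alpha>0$, it is enough that $\Theta\le A(1+|z|)^{\alpha-2}\omega$ on $V$. One takes $\rho=C(1+|z|^2)^{\alpha/2}$.
\end{itemize}
\end{examples}

Our first result describes the exact range of validity of the converse to the Berenstein--Taylor theorem.

\begin{theorem}\label{main}
Let $p$ be any weight. Then $V$ satisfies \eqref{J} if and only if $V$ is interpolating and satisfies \eqref{K}. In that case \eqref{J} holds with $m=n$ functions.
\end{theorem}

Thus, among the manifolds satisfying \eqref{K}, interpolation is equivalent to the Jacobian condition. For a hypersurface this can be expressed geometrically. Let $n_V(x,t)$ be the volume of $V\cap B(x,t)$ divided by that of a ball of radius $t$ in $\C^{n-1}$, and for $x\in V$ let
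\[
N_V(x,R)=\int_0^R\frac{n_V(x,t)-1}{t}\,dt+\log R.
\]
The next statement is an analogue of the one-variable criterion of Berenstein and Li \cite{BL2}.

\begin{corollary}\label{geom}
Let $p(z)=|z|^\alpha$, where $\alpha>0$ is not an integer, and let $V$ be a smooth hypersurface satisfying \eqref{K}. Then $V$ is interpolating if and only if
\begin{equation}\label{count}
N_V(x,3|x|+3)\le A|x|^\alpha+B\quad\text{for all }x\in V.
\end{equation}
\end{corollary}

Without the curvature condition the situation is very different.

\begin{theorem}\label{iso}
Let $p$ be any weight on $\C^n$ and let $1\le d<n$. There is a connected manifold $V$ of dimension $d$ such that the restriction $A_p(\C^n)\to A_p(V)$ is bijective. In particular, $V$ is interpolating and does not satisfy \eqref{J}.
\end{theorem}

For example, $\C^n$ contains a smooth curve on which every holomorphic function of exponential growth is the restriction of one and only one entire function of exponential type.

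Finally, an elementary example shows that assuming the existence of an equation in $A_p(\C^n)$ does not make \eqref{K} superfluous. It is similar in spirit to the interpolating curves without uniform flatness that Pingali and Varolin \cite{PV} found for the Bargmann--Fock space.

\begin{proposition}\label{example}
Let $p$ be the Euclidean norm on $\C^2$, let $\eta_j=\exp(-4^j)$, and set
\[
f(z,w)=w^2-a(z),\qquad a(z)=\prod_{j\ge1}\Bigl(1-\frac z{2^j}\Bigr)\Bigl(1-\frac z{2^j+\eta_j}\Bigr).
\]
Then $f\in A_p(\C^2)$, and the smooth curve $V=\{f=0\}$ is interpolating but does not satisfy \eqref{J}.
\end{proposition}

\section{General results about extension with growth conditions}

We first recall the three $L^2$ theorems that we need. In their statements, $c$ depends only on the dimension.

\begin{theorem}[{\cite[\S4.4]{Ho}, \cite{AV}, \cite[Ch.~VIII, \S\S4 and 6]{De2}}]\label{hor}
Let $v$ be a smooth $\db$-closed $(0,1)$-form on a manifold $M$.
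\begin{itemize}
\item[(i)] If $M=\C^n$ and $\varphi$ is plurisubharmonic, there is a smooth solution of $\db u=v$ with
\[
\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}d\lambda\le c\int|v|^2e^{-\varphi}d\lambda.
\]
If $dd^c\varphi\ge\omega$, the same holds without the factor $(1+|z|^2)^{-2}$.
\item[(ii)] Suppose that $\dim M\ge2$, that $\psi$ is smooth with $dd^c\psi\ge\omega$ on $M$, and that $\int_M|v|^2e^{\psi}d\lambda<\infty$. Then there is a smooth solution of $\db u=v$ with $\int_M|u|^2e^{\psi}d\lambda<\infty$.
\end{itemize}
\end{theorem}

Note the sign of $\psi$ in (ii). The manifold $M$ is complete K\"ahler. For the metric $e^{\psi}$ on the trivial bundle, the eigenvalues of the Bochner--Kodaira--Nakano curvature operator on $(0,1)$-forms are the sums of $\dim M-1$ eigenvalues of $dd^c\psi$. The curvature of $M$ does not enter.

In the next two statements $M$ is a manifold of dimension $m$, hence Stein, and $L$ is a holomorphic line bundle on $M$ with a smooth metric of semipositive curvature.

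\begin{theorem}[Ohsawa \cite{Os}]\label{ot}
Let $Y\subset M$ be a closed submanifold of codimension $l\le m$, and let $s_1,\dots,s_l\in\cO(M)$ vanish on $Y$. For each square integrable holomorphic $L$-valued $(m-l)$-form $\beta$ on $Y$ there is a holomorphic $L$-valued $m$-form $F$ on $M$, equal to $\beta\wedge ds_1\wedge\dots\wedge ds_l$ along $Y$, with
\[
\int_M|F|^2(1+|s|^2)^{-l-1}d\lambda\le c\int_Y|\beta|^2d\lambda.
\]
\end{theorem}

When $Y$ is finite, the last integral is a sum.

\begin{theorem}[{Skoda \cite{Sk}, see also \cite[Ch.~VIII, \S9]{De2}}]\label{skoda}
Let $m<n$ and $x\in M$. If $F$ is a holomorphic $L$-valued $m$-form on $M$ with $I=\int_M|F|^2|z-x|^{-2m-3}d\lambda<\infty$, then there are holomorphic $L$-valued $m$-forms $g_1,\dots,g_n$ such that
\[
F=\sum_{i=1}^n(z_i-x_i)g_i,\qquad\int_M|g_i|^2|z-x|^{-2m-1}d\lambda\le cI.
\]
\end{theorem}

We pass from integral to pointwise bounds with Lelong's mean value inequality: if $\dim M=m$, $x\in M$ and $g\in\cO(M)$, then
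\begin{equation}\label{mean}
|g(x)|^2\le c\,r^{-2m}\int_{M\cap B(x,r)}|g|^2d\lambda.
\end{equation}
In particular $g\in A_p(M)$ as soon as $\int_M|g|^2e^{-Cp}d\lambda<\infty$.

\begin{definition}
An \emph{admissible radius} is a function $r=\varepsilon e^{-Cp}$ with $0<\varepsilon\le1/2$ and $C>0$. A family of holomorphic functions $g_x$, indexed by points $x$, is \emph{moderate} if
\[
|g_x(z)|\le Ae^{B(p(x)+p(z))}.
\]
\end{definition}

\begin{remark}\label{volume}
Suppose that $r$ is admissible and that the sets $M\cap B(x,r(x))$, $x\in M$, have bounded volume. By (b), at most $Ae^{Bp(z)}$ of them are needed to cover $M\cap B(z,1)$. By (a), it follows that $\int_Me^{-Cp}d\lambda<\infty$ for large $C$.
\end{remark}

The next three lemmas are standard.

\begin{lemma}\label{unif}
If $V$ is interpolating, every moderate family on $V$ is the restriction of a moderate family of entire functions $G_x$. Consequently $g_x$ is Lipschitz on $V\cap B(x,1)$, for the distance of $\C^n$, with constant $Ae^{Bp(x)}$.
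\end{lemma}

\begin{proof}
Fix $B$ and consider the Banach space of the $g\in\cO(V)$ with $\sup|g|e^{-Bp}<\infty$. Let $S_N$ be the set of its elements having an entire extension bounded by $Ne^{Np}$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover the space. By Baire's theorem one of them contains a ball centered at $0$. This gives the first assertion. The second follows from Cauchy's estimates for $G_x$.
\end{proof}

We denote by $\Delta(t)$ the polydisc of center $0$ and radius $t$ in $\C^n$.

\begin{lemma}\label{chart}
Given an admissible radius $r$ and constants $A,B$, there are admissible radii $r_1,r_2$ with the following property. Suppose that $t:B(x,r(x))\to\C^n$ is holomorphic and
\[
|t|\le Ae^{Bp(x)},\qquad|\det Dt(x)|\ge A^{-1}e^{-Bp(x)},\qquad|t(x)|\le r_1(x).
\]
Then $t$ maps an open set $\Omega$, with $B(x,r_2(x))\subset\Omega\subset B(x,r(x))$, biholomorphically onto $\Delta(3r_1(x))$. It maps $B(x,r_2(x))$ into $\Delta(2r_1(x))$, where the derivative of the inverse is at most $c/r_1(x)$. One may take $r_1$ smaller than any given admissible radius.
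\end{lemma}

\begin{proof}
By Cauchy's estimates and Cramer's rule, a number $K=A'e^{B'p(x)}\ge1$ bounds the norm of $Dt(x)^{-1}$ and the first two derivatives of $t$ on $B(x,r(x)/2)$. Put $\eta=\min(r(x)/2,1/(2K^2))$. By the inverse function theorem, $t$ is injective on $B(x,\eta)$ and the image of this ball contains $B(t(x),\eta/(2K))$. Choose $r_1$ with $(3\sqrt n+1)r_1\le\eta/(2K)$, and $r_2=r_1/K$. The bound on the inverse is Cauchy's estimate.
\end{proof}

\begin{lemma}\label{patch}
Let $M$ be a manifold, $g$ a function on a subset $W\subset M$, and $r$ an admissible radius. Suppose that for every $x\in M$ there is $G_x\in\cO(M\cap B(x,r(x)))$, equal to $g$ on $W$, with $|G_x|\le Ae^{Bp(x)}$. Then there are an admissible radius $r'$, points $x_\nu\in M$ and a smooth, locally finite partition of unity $(\chi_\nu)$ on $M$ such that
\begin{itemize}
\item $\sum_\nu|d\chi_\nu|\preceq1$, and $B(z,r'(z))\subset B(x_\nu,r(x_\nu))$ for $z\in\operatorname{supp}\chi_\nu$;
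\item the function $G^0=\sum_\nu\chi_\nu G_{x_\nu}$ equals $g$ on $W$, and $|G^0|\preceq1$;
\item near each $z\in M$ we have $\db G^0=\sum_\nu h_\nu\,\db\chi_\nu$, where the functions $h_\nu$ are holomorphic on $M\cap B(z,r'(z))$, vanish on $W$, and are bounded by $Ae^{Bp(z)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take for $r'$ a constant multiple of $r$ with $r'\le r/3$ and $|\nabla r'|\le1/10$. Choose a maximal family of points $x_\nu\in M$ for which the balls $B(x_\nu,r'(x_\nu)/5)$ are disjoint. The balls of radii $r'(x_\nu)/2$ cover $M$, and those of radii $r'(x_\nu)$ have bounded overlap. Hence there is a partition of unity supported in the latter with $\sum|d\chi_\nu|\le c/r'$. For $z\in\operatorname{supp}\chi_\nu$ put $h_\nu=G_{x_\nu}-G_z$.
\end{proof}

Both main theorems require functions satisfying a lower bound at all points simultaneously. We will obtain them from the two lemmas below.

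\begin{lemma}\label{neg}
Let $M$ be a manifold of dimension $m$ and $T\ge0$ a function on $M$ such that $|T(z)-T(x)|\le Ae^{Bp(x)}|z-x|$ for $|z-x|\le1$. If $\int_MT^{-2m-1}e^{-Cp}d\lambda<\infty$ for some $C$, then $1\preceq T$.
\end{lemma}

\begin{proof}
Let $x\in M$ and $K=Ae^{Bp(x)}$; we may suppose $K\ge1$. Let $0<\tau\le1$ with $T(x)\le\tau$. On $M\cap B(x,\tau/K)$ we have $T\le2\tau$, and by \eqref{mean} this set has volume at least $c^{-1}(\tau/K)^{2m}$. The integral is therefore at least $\varepsilon\tau^{-1}e^{-C'p(x)}$. Since it is finite, $\tau\ge\varepsilon'e^{-C'p(x)}$.
\end{proof}

Let $\Psi$ be a smooth real function on $\C^n$ with $|\nabla\Psi|\preceq1$. We denote by $\cF_\Psi$ the Hilbert space of entire functions with $\|h\|_\Psi^2=\int|h|^2e^{-2\Psi}d\lambda<\infty$. The \emph{Gaussian function} of a closed subspace $\cH\subset\cF_\Psi$ is the series $f=\sum\zeta_\nu e_\nu$, where $(e_\nu)$ is an orthonormal basis of $\cH$ and the $\zeta_\nu$ are independent standard complex Gaussian variables.

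\begin{lemma}\label{gauss}
Let $f_1,\dots,f_q$ be independent copies of the Gaussian function of $\cH$, and let $\xi_1,\dots,\xi_q$ be independent standard Gaussian vectors in $\C^N$.
\begin{itemize}
\item[(i)] Almost surely $f_i$ is entire and $|\partial^\gamma f_i|\preceq e^\Psi$ for each multi-index $\gamma$.
\item[(ii)] Let $S:\cH\to\C^N$ be a linear map given by finitely many derivatives at a point. Suppose that $\|S\|\le K$ and that every unit vector has a preimage of norm at most $K$, where $K\ge1$. If $Q\ge0$ is measurable and homogeneous of negative degree, then
\[
\E\,Q(Sf_1,\dots,Sf_q)\le K^{4Nq}\,\E\,Q(\xi_1,\dots,\xi_q).
\]
\item[(iii)] If $q\le N$ and $0<t<2(N-q+1)$, then $\E\,|\xi_1\wedge\dots\wedge\xi_q|^{-t}<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The oscillation of $\Psi$ is at most $1$ on the balls of a suitable admissible radius. Cauchy's estimates on these balls give
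\begin{equation}\label{cauchy}
|\partial^\gamma h(z)|\le Ae^{Bp(z)+\Psi(z)}\|h\|_\Psi,\qquad h\in\cF_\Psi.
\end{equation}
Hence $\sum|e_\nu|^2\preceq e^{2\Psi}$, and $\sum\|e_\nu\|^2_{\Psi+Cp}<\infty$ for large $C$. The series thus converges almost surely in $\cF_{\Psi+Cp}$. Now apply \eqref{cauchy} with $\Psi+Cp$ in place of $\Psi$.

(ii) The vector $Sf_i$ is Gaussian with covariance $SS^*$, and $K^{-2}\le SS^*\le K^2$. Its density is therefore at most $K^{4N}$ times that of $K\xi_i$. Moreover $Q(K\xi)\le Q(\xi)$.

(iii) By the Gram--Schmidt process, $|\xi_1\wedge\dots\wedge\xi_q|$ is distributed as the product of the norms of independent standard Gaussian vectors in $\C^N,\C^{N-1},\dots,\C^{N-q+1}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]\mbox{}

{\it Necessity.} Assume \eqref{J}. Along $V$, the forms $df_{i_1}\wedge\dots\wedge df_{i_k}$ are holomorphic sections of the determinant of the conormal bundle. Contraction with $dz_1\wedge\dots\wedge dz_n$ identifies this bundle isometrically with $\Lambda^dTV$. So locally $J_k(f)^2=|e|^2\sum_I|a_I|^2$, where the $a_I$ are holomorphic and have no common zero. Thus $\rho=\log J_k(f)^2$ satisfies \eqref{K}.

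That $V$ is interpolating is the theorem of Berenstein and Taylor. We include a short proof, since we allow $f$ to have zeros outside $V$. Let $g\in A_p(V)$ and $y\in V$. Choose $k$ of the $f_i$, call them $t'=(t_1,\dots,t_k)$, for which $|dt_1\wedge\dots\wedge dt_k|(y)$ is largest. Let $t''$ be the orthogonal projection of $z-y$ onto $T_yV\simeq\C^d$. Lemma \ref{chart} applies to $t=(t',t'')$. In this chart $V$ is a nonempty closed $d$-dimensional submanifold of the connected manifold $\{t'=0\}$, so the two coincide. Hence $g$ extends to $B(y,r_2(y))$ as a function independent of $t'$. On this ball we have
\begin{equation}\label{tube}
\dist(\cdot,V)\preceq|t'|\le|f|,\qquad\int_{B(y,r_2(y))}|f|^{2-2k}d\lambda\le Ae^{Bp(y)}.
\end{equation}
Let $r$ be an admissible radius so small that $B(x,r(x))\subset B(y,r_2(y))$ whenever $y\in V\cap B(x,r(x))$. For $x\in\C^n$ let $G_x$ be the extension attached to such a point $y$, and let $G_x=0$ if there is none.

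Lemma \ref{patch} with $M=\C^n$ gives a smooth extension $G^0$ of $g$. By Cauchy's estimates for the $h_\nu$ we have $|\db G^0|\preceq\dist(\cdot,V)$. For $z$ in the support of $G^0$, the ball $B(z,r'(z))$ lies in one of the balls in \eqref{tube}. Covering the support as in Remark \ref{volume}, we get $\int|\db G^0|^2|f|^{-2k}e^{-Cp}d\lambda<\infty$ for large $C$. Solve $\db u=\db G^0$ by Theorem \ref{hor}(i) with $\varphi=k\log|f|^2+Cp$. As in Bombieri's argument \cite{Bo}, $u$ vanishes on $V$, because $|f|^{-2k}$ is not integrable near any point of $V$. So $G^0-u$ is an entire extension of $g$. Since $|f|\preceq1$, it belongs to $A_p(\C^n)$ by \eqref{mean}.

\smallskip
{\it Sufficiency.} Assume that $V$ is interpolating and satisfies \eqref{K}. Let $L$ be the bundle $K_V^{-1}$ with its Euclidean metric multiplied by $e^{-\rho}$. Its curvature is $dd^c\rho-\Theta\ge0$. An $L$-valued $d$-form is simply a function $h$ on $V$, with squared norm $|h|^2e^{-\rho}$. An $L^{\otimes2}$-valued $d$-form is a section $\sigma$ of $\Lambda^dTV$, with squared norm $|\sigma|^2e^{-2\rho}$.

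Fix $x\in V$. Choose unitary affine coordinates $(s,w)\in\C^d\times\C^k$ centered at $x$ such that $T_xV=\{w=0\}$. By (a), $1+|z-x|^2\le Ae^{B(p(x)+p(z))}$. Together with \eqref{mean} and the bound on $|\rho|$, this shows that each of the $L^2$ estimates below produces a moderate family.

\smallskip
{\it Step 1: the tangent planes near $x$.} Apply Theorem \ref{ot} on $V$ to the bundle $L^{\otimes2}$, the set $Y=\{x\}$ and the functions $s_1,\dots,s_d$. We obtain a holomorphic section $\sigma_x$ of $\Lambda^dTV$ such that
\[
\sigma_x(x)=\frac{\partial}{\partial s_1}\wedge\dots\wedge\frac{\partial}{\partial s_d},\qquad
\int_V\frac{|\sigma_x|^2e^{-2\rho}}{(1+|s|^2)^{d+1}}\,d\lambda\le c\,e^{-2\rho(x)}.
\]
The components of $\sigma_x:V\to\Lambda^d\C^n$ are moderate families of holomorphic functions. Since $V$ is interpolating, Lemma \ref{unif} gives
\[
|\sigma_x(z)-\sigma_x(x)|\le Ae^{Bp(x)}|z-x|,\qquad z\in V\cap B(x,1).
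\]
Where it is nonzero, $\sigma_x(z)$ gives the Pl\"ucker coordinates of $T_zV$. Hence there is an admissible radius $r$ such that, for every point $z$ of $V$ in
\[
P=\{|s|<r(x),\ |w|<r(x)\},
\]
the plane $T_zV$ is the graph of a linear map $\C^d\to\C^k$ of norm at most $1/2$. In particular the norm of $ds_1\wedge\dots\wedge ds_d$, as a form on $V$, is at least $2^{-d}$ on $V\cap P$.

\smallskip
{\it Step 2: $V\cap P$ is a single graph.} Suppose that $y\ne y'$ are points of $V\cap P$ with $s(y)=s(y')$. Apply Theorem \ref{ot} to $L$, the set $Y=\{y,y'\}$ and the functions $s_i-s_i(y)$. It gives a function on $V$ equal to $1$ at $y$ and to $0$ at $y'$, and bounded by $Ae^{B(p(x)+p(z))}$, with constants independent of $x,y,y'$. By Lemma \ref{unif},
\[
1\le Ae^{Bp(x)}|y-y'|.
\]
After decreasing $r$ this is impossible. So $s$ is an injective local biholomorphism from $V\cap P$ into the ball $\{|s|<r(x)\}$.

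This map is also onto. Indeed, along the lift starting at $x$ of a radial segment, Step 1 gives $|w|\le|s|/2$. The lift thus stays in a compact subset of $V\cap P$ and can be continued to the end of the segment. Therefore $V\cap P$ is the graph of a holomorphic map $\phi$ with $|\phi|\le r(x)$, $\|D\phi\|\le1/2$, $\phi(0)=0$ and $D\phi(0)=0$. By the Schwarz lemma,
\begin{equation}\label{quad}
|w|\le|s|^2/r(x)\quad\text{on }V\cap P.
\end{equation}
By Remark \ref{volume}, we also have $\int_Ve^{-Cp}d\lambda<\infty$ for large $C$.

\smallskip
{\it Step 3: equations adapted to $x$.} Put $d\mu=e^{-\rho}(1+|s|^2)^{-d-1}d\lambda$. Theorem \ref{ot} gives a moderate family $h_x\in\cO(V)$ with $h_x(x)=1$ and $\int_V|h_x|^2d\mu\le c\,e^{-\rho(x)}$. For $1\le l\le k$ we claim that
\[
\int_V|w_lh_x|^2|z-x|^{-2d-3}d\mu\le Ae^{Bp(x)}.
\]
Outside $P$ we have $|w_l|^2|z-x|^{-2d-3}\le r(x)^{-2d-1}$, and we use the $L^2$ bound on $h_x$. On $V\cap P$, \eqref{quad} gives $|w_l|^2|z-x|^{-2d-3}\le r(x)^{-2}|s|^{1-2d}$. The function $|s|^{1-2d}$ has bounded integral on the graph, where $|h_x|^2e^{-\rho}\le Ae^{Bp(x)}$. This proves the claim.

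The metric of $L$ remains semipositive when it is multiplied by $(1+|s|^2)^{-d-1}$. So Theorem \ref{skoda} gives $g_1,\dots,g_n\in\cO(V)$, depending on $x$ and $l$, such that
\[
w_lh_x=\sum_i(z_i-x_i)g_i,\qquad\int_V|g_i|^2|z-x|^{-2d-1}d\mu\le Ae^{Bp(x)}.
\]
The $g_i$ are moderate families. They vanish at $x$, because $|z-x|^{-2d-1}$ is not integrable on $V$ near $x$. Let $H_x$ and $G_i$ be the extensions of $h_x$ and $g_i$ given by Lemma \ref{unif}, and set
\[
F_{x,l}=w_lH_x-\sum_i(z_i-x_i)G_i.
\]
This is a moderate family of entire functions. Since $H_x(x)=1$ and $G_i(x)=0$, it satisfies
\begin{equation}\label{eqs}
F_{x,l}=0\ \text{ on }V,\qquad dF_{x,l}(x)=dw_l.
\end{equation}

\smallskip
{\it Step 4: reduction to $n$ equations.} Choose $\Psi=Cp$ with $C$ so large that $\|F_{x,l}\|_\Psi\le Ae^{Bp(x)}$. Let $\cH$ be the subspace of functions in $\cF_\Psi$ that vanish on $V$, and let $f_1,\dots,f_n$ be independent copies of its Gaussian function. Almost surely they belong to $A_p(\C^n)$ and vanish on $V$.

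By \eqref{cauchy} and \eqref{eqs}, the map
\[
S:\cH\to\C^k,\qquad Sh=\Bigl(\frac{\partial h}{\partial w_1}(x),\dots,\frac{\partial h}{\partial w_k}(x)\Bigr),
\]
satisfies the hypothesis of Lemma \ref{gauss}(ii) with $K=Ae^{Bp(x)}$. The number $J_k(f)(x)$ is the norm of the exterior product of the $k$ columns of the $n\times k$ matrix with rows $Sf_1,\dots,Sf_n$. Since $2d+1<2(n-k+1)$, parts (ii) and (iii) of Lemma \ref{gauss} give
\[
\E\,J_k(f)(x)^{-2d-1}\le Ae^{Bp(x)},\qquad x\in V.
\]
By Step 2 and Fubini's theorem, $\int_VJ_k(f)^{-2d-1}e^{-Cp}d\lambda$ is almost surely finite when $C$ is large. The function $J_k(f)$ is the norm of a vector of elements of $A_p(\C^n)$, so it satisfies the Lipschitz condition of Lemma \ref{neg}. That lemma yields \eqref{J} with $m=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{geom}]
Let $x\in V$ and $R=3|x|+3$. If $f$ is entire, $f(x)=0$ and $df(x)\ne0$, Jensen's formula reads
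\begin{equation}\label{jensen}
\mathcal M(f,x,R)=\log|df(x)|+N_f(x,R)-c_n.
\end{equation}
Here $\mathcal M$ is the mean of $\log|f|$ over $\partial B(x,R)$, the function $N_f$ is defined like $N_V$ for the divisor of $f$, and $c_n$ depends only on $n$.

{\it Necessity.} By Theorem \ref{main}, condition \eqref{J} holds. Apply \eqref{jensen} to the $f_i$ with the largest gradient at $x$, and note that $N_V\le N_{f_i}$.

{\it Sufficiency.} The function $n_V(x,\cdot)$ is nondecreasing and at least $1$, so \eqref{count} gives $n_V(x,2|x|+2)\le A|x|^\alpha+B$. Since $V$ meets every large sphere centered at $0$, we get $n_V(0,t)=O(t^\alpha)$ as $t\to\infty$. As $\alpha$ is not an integer, Lelong's canonical product \cite[Ch.~3]{LG} is a function $f\in A_p(\C^n)$ with divisor $V$. Fix $x_0$ in the unit ball with $f(x_0)\ne0$. Then $|x_0-x|\le R/3$, and $\log|f|-AR^\alpha\le0$ on $B(x,R)$. Poisson's inequality at $x_0$ gives $\mathcal M(f,x,R)\ge-CR^\alpha$. Now \eqref{jensen} and \eqref{count} yield \eqref{J}, so $V$ is interpolating.
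\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Set $\Phi=|z|^2+p^2$. Then $dd^c\Phi\ge\omega$ and $|\nabla\Phi|\preceq1$.

\begin{claim}\label{trans}
There are entire functions $f_1,\dots,f_k$ such that, for $1\le j\le k$, we have $|f_j|\preceq e^\Phi$ and
\[
1\preceq T_j:=e^{-\Phi}|(f_1,\dots,f_j)|+e^{-j\Phi}|df_1\wedge\dots\wedge df_j|\quad\text{on }\C^n.
\]
\end{claim}

We postpone the proof of the claim. Put $V_0=\C^n$ and $V_j=\{f_1=\dots=f_j=0\}$. Each $V_j$ is empty or a manifold of codimension $j$. We prove by induction on $j=1,\dots,k$ that the restriction $A_p(V_{j-1})\to A_p(V_j)$ is bijective, and that $\int_{V_j}e^{-Cp}d\lambda<\infty$ for large $C$. Injectivity implies in particular that $V_j$ is nonempty. Write
\[
M=V_{j-1},\qquad W=V_j,\qquad f=f_j,
\]
and note that $\dim M\ge d+1\ge2$.

\smallskip
{\it Local extension and division.} Choose an admissible radius $\delta$ with $T_j\ge2\delta$. Let $r$ be any admissible radius so small that $|\Phi-\Phi(x)|\le1$ on $B(x,r(x))$. For $x\in M$ put $t_i=e^{-\Phi(x)}f_i$, $1\le i\le j$.

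If $|t_j(x)|\le\delta(x)$, then $|dt_1\wedge\dots\wedge dt_j|(x)\ge\delta(x)$. In this case we let $(t_{j+1},\dots,t_n)$ be the orthogonal projection of $z-x$ onto $\bigcap_{i\le j}\ker df_i(x)\simeq\C^{n-j}$. The resulting maps $t$ satisfy the first two hypotheses of Lemma \ref{chart}. Let $r_1\le\delta$ and $r_2$ be the radii given by that lemma. There are two cases.
\begin{itemize}
\item If $|t_j(x)|\le r_1(x)$, then $t$ is a chart onto $\Delta(3r_1(x))$ in which $M=\{t_1=\dots=t_{j-1}=0\}$ and $W=M\cap\{t_j=0\}$.
\item If $|t_j(x)|>r_1(x)$, then by Cauchy's estimates $W$ does not meet $B(x,r_2(x))$, after decreasing $r_2$.
\end{itemize}
The first case applies to all $x\in W$. It shows that the sets $W\cap B(x,r_2(x))$ have bounded volume, so Remark \ref{volume} gives the assertion on $\int_We^{-Cp}d\lambda$.

If $h\in\cO(M\cap B(x,r(x)))$ vanishes on $W$, then $h/f$ is holomorphic and
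\begin{equation}\label{div}
|(h/f)(x)|\le\frac{e^{-\Phi(x)}}{r_1(x)}\,\sup|h|.
\end{equation}
This is the Schwarz lemma in the variable $t_j$ in the first case, and it is immediate in the second. As $r$ can be taken arbitrarily small, such an estimate is available for every admissible radius.

\smallskip
{\it Injectivity.} Let $G\in A_p(M)$ vanish on $W$. By \eqref{div}, $|G/f|\le Ae^{Bp-p^2-|z|^2}$ on $M$. The right-hand side tends to $0$ at infinity, so $G=0$ by the maximum principle.

\smallskip
{\it Surjectivity.} Let $g\in A_p(W)$. For $x\in M$ define $G_x$ on $M\cap B(x,r_2(x))$ to be the extension of $g$ independent of $t_j$ in the first case, and $0$ in the second. Let $G^0$ be the smooth extension of $g$ to $M$ given by Lemma \ref{patch}. By that lemma and \eqref{div},
\[
\db G^0=fv,\qquad|v|\le Ae^{Bp-\Phi},
\]
where $v$ is given locally by $\sum_\nu(h_\nu/f)\,\db\chi_\nu$. It is a globally defined, smooth, $\db$-closed $(0,1)$-form on $M$.

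Let $C$ be large. Choose a smooth, convex, nondecreasing function $\kappa$ such that $\kappa(\tau)=\tau^2-C\tau$ for large $\tau$, and put
\[
\psi=2|z|^2+2\kappa(p).
\]
Then $dd^c\psi\ge\omega$, and $\psi-(2\Phi-2Cp)$ is bounded. By the induction hypothesis, or by (a) if $j=1$,
\[
\int_M|v|^2e^\psi d\lambda\le A\int_Me^{2(B-C)p}d\lambda<\infty.
\]
Since $\dim M\ge2$, Theorem \ref{hor}(ii) gives a smooth $u$ with $\db u=v$ and $\int_M|u|^2e^{2\Phi-2Cp}d\lambda<\infty$. The function $G=G^0-fu$ is holomorphic on $M$ and equals $g$ on $W$. As $|G^0|\preceq1$ and $|f|\preceq e^\Phi$, we have $\int_M|G|^2e^{-C'p}d\lambda<\infty$ for large $C'$. Hence $G\in A_p(M)$ by \eqref{mean}, and the induction is complete.

\smallskip
It follows that the restriction from $A_p(\C^n)$ to $A_p(V)$, where $V=V_k$, is an isomorphism of algebras. The only idempotents of $A_p(\C^n)$ are $0$ and $1$, so $V$ is connected.
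\end{proof}

\begin{proof}[Proof of Claim \ref{trans}]
We first prescribe $1$-jets in $\cF_\Phi$. We use a nonpositive function with a logarithmic pole whose failure to be plurisubharmonic is absorbed by the weight, a device used for interpolation in one variable in \cite{BO,Ou}.

Let $r$ be an admissible radius with $|\Phi-\Phi(x)|\le1$ on $B(x,r(x))$. Fix $x\in\C^n$ and a unit vector $(a,b)\in\C\times\C^n$. Let $\chi$ be a cut-off function supported in $B(x,r(x))$ and equal to $1$ on $B(x,r(x)/2)$, with $0\le\chi\le1$ and $|d\chi|\le c/r(x)$. Set
\[
h_0=e^{\Phi(x)}\bigl(a+b\cdot(z-x)\bigr)\chi,\qquad U=(n+1)\log\frac{|z-x|^2}{n+1+|z-x|^2}.
\]
We have $U\le0$ and $dd^cU\ge-\omega$, hence $dd^c(2\Phi+U)\ge\omega$. On the support of $\db h_0$ we have $e^{-U}\le Ae^{Bp(x)}$. Theorem \ref{hor}(i) gives a solution of $\db u=\db h_0$ with
\[
\int|u|^2e^{-2\Phi-U}d\lambda\le Ae^{Bp(x)}.
\]
Near $x$ the function $u$ is holomorphic and $|u|^2|z-x|^{-2n-2}$ is integrable, so $u(x)=0$ and $du(x)=0$. Thus $h=h_0-u$ is entire, its $1$-jet at $x$ is $e^{\Phi(x)}(a,b)$, and $\|h\|_\Phi\le Ae^{Bp(x)}$. Together with \eqref{cauchy}, this shows that
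\[
S:\cF_\Phi\to\C^{n+1},\qquad Sh=e^{-\Phi(x)}\bigl(h(x),dh(x)\bigr),
\]
satisfies the hypothesis of Lemma \ref{gauss}(ii) with $K=Ae^{Bp(x)}$.

Now let $f_1,\dots,f_k$ be independent copies of the Gaussian function of $\cF_\Phi$. Call $X$ and $Y$ the two terms of $T_j$. Then
\[
T_j^{-2n-1}\le X^{-(2j-\frac12)}\,Y^{-(2(n-j+1)-\frac12)}.
\]
If the jets $Sf_i$ are replaced by standard Gaussian vectors, the two factors on the right become independent, and each has finite expectation by Lemma \ref{gauss}(iii). By Lemma \ref{gauss}(ii) we get $\E\,T_j(x)^{-2n-1}\le Ae^{Bp(x)}$. Hence $\int_{\C^n}T_j^{-2n-1}e^{-Cp}d\lambda$ is almost surely finite for large $C$.

By Lemma \ref{gauss}(i) and the bound $|\nabla\Phi|\preceq1$, almost surely $|f_j|\preceq e^\Phi$ and $T_j$ satisfies the Lipschitz condition of Lemma \ref{neg}. That lemma, with $M=\C^n$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
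The function $a$ has order zero and simple zeros, so $f\in A_p(\C^2)$ and $V$ is smooth. On the annulus $2^{j-1/2}\le|z|\le2^{j+1/2}$, the product of the factors of $a$ with index different from $j$ is bounded below by a positive constant. The integral of $1/|a|$ over this annulus is therefore at most $A4^j(j+\log(1/\eta_j))\le A'16^j$. It follows that
\[
\int_\C\frac{e^{-|z|}}{|a(z)|}\,d\lambda<\infty.
\]
Let $g\in A_p(V)$. The form $\beta=g\,dz/(2w)=g\,dw/a'(z)$ is holomorphic on $V$. Since $|w|^2=|a(z)|$ on $V$, we get $\int_V|\beta|^2e^{-Cp}d\lambda<\infty$ for large $C$. Moreover $\beta\wedge df=g\,dz\wedge dw$. Theorem \ref{ot}, for the trivial bundle with metric $e^{-Cp}$, gives an entire extension $G$ of $g$ with $\int|G|^2(1+|f|^2)^{-2}e^{-Cp}d\lambda<\infty$. Thus $G\in A_p(\C^2)$, and $V$ is interpolating.

Now let $F\in A_p(\C^2)$ vanish on $V$. The tangent to $V$ at $x_j=(2^j,0)$ is vertical, so $\partial F/\partial w$ vanishes at $x_j$. Since $F$ vanishes both at $x_j$ and at $(2^j+\eta_j,0)$, Taylor's formula gives
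\[
|dF(x_j)|=\Bigl|\frac{\partial F}{\partial z}(x_j)\Bigr|\le A\exp(B2^j-4^j).
\]
This is incompatible with \eqref{J}.
\end{proof}

\end{document}
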